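\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage[small,center]{titlesec}
\titlelabel{\thetitle. }
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
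\newcommand{\Khat}{\widehat{K}}
\newcommand{\nbar}{\overline{n}}
\newcommand{\PW}{\mathsf{PW}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\title{Wiener's Tauberian Theorem for the Group Algebra of a Semisimple Lie Group of Arbitrary Real Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected linear semisimple Lie group. We give a necessary and sufficient condition for the two-sided translates of a family of integrable functions to span a dense subspace of $L^1(G)$: for each $K$-type, the associated Fourier transforms must generate a Beurling algebra on a Euclidean space. We assume no $K$-invariance, no additional decay, and nothing about the real rank. We also prove a Tauberian theorem for $L^p(G)$, $1\le p<2$, whose hypothesis is an explicit lower bound on the Fourier transform.
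\end{abstract}

\section{Introduction}
Let $G$ be a connected linear semisimple Lie group with maximal compact subgroup $K$, and let $\cV\subset L^1(G)$ be a linear subspace that is stable under left and right translations. Wiener's problem for $G$ is to decide whether $\cV$ is dense. On $\bR^n$, density holds exactly when the Fourier transforms of the elements of $\cV$ have no common zero \cite{wiener}. Ehrenpreis and Mautner \cite{EM1,EM3} discovered that two things change for $\SL(2,\bR)$. The Fourier transform has to be tested on a strip of nonunitary representations, and nonvanishing no longer suffices, because the transforms may decay too quickly at infinity. Both phenomena also occur for a Beurling algebra on $\bR^n$, that is, a convolution algebra with an exponential weight. We shall prove that, in any real rank, Wiener's problem for $G$ is equivalent to the same problem for a sequence of Beurling algebras.

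By a theorem of Vogan \cite{vogan79}, each $\mu\in\Khat$ is a minimal $K$-type of exactly one generalized principal series $\pi_{\sigma,\lambda}$. The parameter $\lambda$ runs over the complex dual of a real vector space $\fa_\mu$. For $f\in L^1(G)$ we set
\[
\widehat f_\mu(\lambda)=\frac1{\dim\mu}\int_G f(g)\tr\big(p_\mu\pi_{\sigma,\lambda}(g)p_\mu\big)\,dg,
\]
where $p_\mu$ is the projection onto $\mu$. This scalar function belongs to the algebra $\cB_1(\fa_\mu)$ of Laplace transforms of $L^1(\fa_\mu,e^{h})$, where $h$ is the Weyl group invariant norm that equals $\rho$ on the positive chamber. Our main theorem is the equivalence
\begin{equation}\label{eq: intro}
\overline{\cV}=L^1(G)\iff
\begin{array}{c}
\{\widehat f_\mu: f\in\cV\}\text{ generates a dense ideal}\\
\text{of }\cB_1(\fa_\mu)\text{ for every }\mu\in\Khat.
\end{array}
\end{equation}

When $\dim\fa_\mu=1$, the condition on the right is described completely by the theorem of Nyman and Korenblum \cite{nyman,korenblum}. In higher dimensions we do not give such a description, but we prove a sufficient condition. This leads to a second theorem: $\cV$ is dense if, for each $\mu$, the transforms of functions in $\cV$ with a bounded moment of some positive order admit a lower bound
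\[
\exp\big(-Ce^{b\|\Im\lambda\|}\big),\qquad b<\pi/2,
\]
on their natural domain. The second theorem has a version for $L^p(G)$, $1<p<2$.

Earlier results concern either $\SL(2,\bR)$ or functions with prescribed behavior under $K$. Benyamini and Weit \cite{BW} treated families of $K$-biinvariant functions on $\SL(2,\bR)$, and Sarkar \cite{sarkar97,sarkar98} treated the whole of $\SL(2,\bR)$ and the symmetric spaces of rank one. These authors impose conditions on a strip wider than the natural one. The wider strip was removed by Ben Natan, Benyamini, Hedenmalm and Weit \cite{BBHW} for biinvariant functions on $\SL(2,\bR)$, by Pusti and Samanta \cite{PS} for biinvariant functions in real rank one, and by Rana \cite{rana} for $L^1(\SL(2,\bR))$. In arbitrary rank, Sitaram \cite{sitaram}, Narayanan \cite{narayanan}, and Narayanan and Sitaram \cite{NS} found sufficient conditions for functions on $K\backslash G/K$ and $G/K$. Like our second theorem, the results of \cite{sitaram,narayanan} restrict the decay of the transform on its whole domain. We know of no earlier Tauberian theorem for the whole algebra $L^1(G)$ in higher rank.

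The argument runs as follows. If $\cV$ is not dense, then $E=L^1(G)/\overline\cV$ is a nonzero Banach space representation of $G$. It need not be admissible, but it has a $K$-type $\mu$ of least length. Delorme \cite{delorme} showed that the test functions on $G$ are filtered by ideals generated by minimal $K$-types, and Bradd \cite{bradd} proved the version for the Casselman algebra that we use. (Filtrations of this kind were used for $C^*$-algebras by Higson \cite{higson} and Afgoustidis \cite{afgoustidis}.) It follows that a \emph{commutative} algebra of entire functions, invariant under a finite group $W$, acts on $p_\mu E$ through a homomorphism $\Theta$.

The difficulty is to pass from entire functions to the Beurling algebra. Continuity of $\Theta$ shows that, for a suitable smoothing factor $\gamma$, the operators
\[
\Theta\Big(\gamma(\lambda)\sum_{w\in W}e^{\lambda(wH)}\Big),\qquad H\in\fa_\mu,
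\]
grow at some exponential rate. We need the exact bound $O(e^{h(H)})$, without even a polynomial loss. We prove it along rays by inverting the leading asymptotic coefficient of the spherical function of type $\mu$. This coefficient has no zeros in the relevant region because $\mu$ is a minimal $K$-type. We then pass from rays to all of $\fa_\mu$ by multiplying orbit sums.

Section 2 contains the statements of the two theorems. Section 3 treats Beurling algebras, and Section 4 collects what we need from representation theory. In Section 5 we construct $\Theta$ and state the bound above, which we call the ``Growth Theorem''. The two theorems are deduced from it in Section 6. Section 7 reduces the Growth Theorem to a ``Ray Theorem'', and Section 8 proves the latter.

\section{Preliminaries}
Throughout, $G$ is a connected linear semisimple Lie group, $\fg=\fk+\fp$ is a Cartan decomposition of its (real) Lie algebra, and $\fa_{\min}\subset\fp$ is maximal abelian. We write $\Sigma$ for the restricted roots, $m_\alpha$ for their multiplicities, and $W_{\min}$ for their Weyl group. Fix a positive system $\Sigma^+$, with half-sum $\rho$, and set
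\begin{equation}\label{eq: h}
h(H)=\frac12\sum_{\alpha\in\Sigma^+}m_\alpha|\alpha(H)|=\max_{w\in W_{\min}}\rho(wH),\qquad H\in\fa_{\min}.
\end{equation}
This is a $W_{\min}$-invariant norm whose unit ball is a polytope. For $g\in Ke^HK$ we put $|g|=h(H)$.

All our parabolic subgroups contain $\exp\fa_{\min}$, so that $\fa\subset\fa_{\min}$ in the Langlands decomposition $P=MAN$. For $\lambda\in\fa^*_\bC$ and $t>0$ we write
\[
\|\lambda\|=\sup\{|\lambda(H)|:H\in\fa,\ h(H)\le1\},\qquad
\Omega_t(\fa)=\{\lambda\in\fa_\bC^*:\|\Re\lambda\|\le t\}.
\]
The symbols $\langle\lambda,\lambda'\rangle$ and $|\lambda|$ denote the complex bilinear form and the Euclidean norm given by the Killing form. The letter $C$ denotes a constant that may change from line to line.

\begin{defn}
The \emph{Beurling algebra} $\cB_t(\fa)$ consists of the functions
\[
\widehat F(\lambda)=\int_\fa F(H)e^{\lambda(H)}\,dH,\qquad \lambda\in\Omega_t(\fa),
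\]
for which $\|\widehat F\|_t=\int_\fa|F|e^{th}\,dH$ is finite. It is a Banach algebra under pointwise multiplication. If $\fa=0$, then $\cB_t(\fa)=\bC$.
\end{defn}

Suppose that $\sigma$ is a discrete series representation of $M$. The representation $\pi^P_{\sigma,\lambda}$ acts by left translation on $V_\sigma$-valued functions that satisfy
\[
v(gman)=a^{-\lambda-\rho_P}\sigma(m)^{-1}v(g).
\]
Restriction to $K$ identifies its $K$-finite vectors with an inner product space $I_\sigma$ that is independent of $\lambda$ and $N$. We write $v_\lambda$ for the extension to $G$ of $v\in I_\sigma$. The \emph{minimal $K$-types} of $I_\sigma$ are those of least length in the sense of Vogan \cite[Definition 5.4.18]{voganbook}. Only finitely many elements of $\Khat$ have length below a given bound.

\begin{thm}[{\cite[Theorems 1.1 and 7.17]{vogan79}}]\label{thm: vogan}
Each $\mu\in\Khat$ is a minimal $K$-type of $I_\sigma$ for a pair $(MA,\sigma)$ that is unique up to conjugacy. The multiplicity of $\mu$ in $I_\sigma$ is one.
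\end{thm}

Let $d_\mu$ and $\chi_\mu$ be the dimension and character of $\mu$. We use $p_\mu$ both for the idempotent measure $d_\mu\overline{\chi_\mu(k)}\,dk$ and for the projection that it defines in a representation.

\begin{defn}
For each $\mu\in\Khat$, fix $(P=MAN,\sigma)$ as in Theorem \ref{thm: vogan}, and put $\fa_\mu=\fa$. We define
\[
\varphi^\mu_\lambda(g)=\frac1{d_\mu}\tr\big(p_\mu\pi^P_{\sigma,\lambda}(g)p_\mu\big),\qquad
\widehat f_\mu(\lambda)=\int_Gf(g)\varphi^\mu_\lambda(g)\,dg .
\]
\end{defn}
The function $\varphi^\mu_\lambda(g)$ is entire in $\lambda$ and invariant under conjugation of $g$ by $K$. It is unchanged if $P$ is replaced by another parabolic subgroup with Levi factor $MA$, since the two representations are equivalent for imaginary $\lambda$.

For $0<s\le1$ let $L^1_s(G)=L^1(G,e^{(s-1)|g|}dg)$, so that $L^1_1(G)=L^1(G)$. We will see in Proposition \ref{prop: abel} that $f\mapsto\widehat f_\mu$ maps $L^1_s(G)$ boundedly into $\cB_s(\fa_\mu)$. A linear space of functions on $G$ is \emph{translation invariant} if it is stable under both left and right translations. We can now state our two theorems.

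\begin{thm}\label{thm: main}
A translation invariant subspace $\cV\subset L^1(G)$ is dense if and only if, for every $\mu\in\Khat$, the set $\{\widehat f_\mu:f\in\cV\}$ generates a dense ideal of $\cB_1(\fa_\mu)$.
\end{thm}

\begin{thm}\label{thm: explicit}
Let $1\le p<2$, $s=2/p-1$ and $\varepsilon>0$, and let $\cV\subset L^p(G)$ be a translation invariant subspace. Suppose that for every $\mu\in\Khat$ there are constants $C>0$ and $0<b<\pi/(2s)$ with the following property: for each $\lambda\in\Omega_s(\fa_\mu)$, some $f\in\cV$ satisfies
\begin{equation}\label{eq: hypothesis}
\int_G|f(g)|\,e^{(s-1)|g|}(1+|g|)^\varepsilon\,dg\le1,\qquad
|\widehat f_\mu(\lambda)|\ge\exp\big(-Ce^{b\|\Im\lambda\|}\big).
\end{equation}
Then $\cV$ is dense in $L^p(G)$.
\end{thm}

\begin{rmk}
For $p=1$ the integral in \eqref{eq: hypothesis} is a moment of order $\varepsilon$. For $p>1$, H\"older's inequality shows that it is finite when $f\in L^q(G)$ for some $1\le q<p$. If $\cV$ is spanned by the translates of one function $f$ for which the integral is finite, it suffices that the norm of the matrix $p_\mu\pi_{\sigma,\lambda}(f)p_\mu$ obey the lower bound. To see this, translate $f$ by elements of $K$ and use the fact that $\mu(K)$ spans $\End(V_\mu)$.
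\end{rmk}

\begin{ex}
Suppose that $\dim\fa=1$, and identify $\fa$ with $\bR$ so that $h(x)=|x|$. By \cite{nyman,korenblum} (see also \cite{hedenmalm}), a family $\{u_i\}$ generates a dense ideal of $\cB_1(\fa)$ if and only if it has no common zero in the strip $|\Re z|\le1$ and, for each choice of sign,
\[
\sup_i\ \limsup_{y\to\pm\infty}\ e^{-\pi|y|/2}\log|u_i(\sqrt{-1}\,y)|=0 .
\]
Now let $G=\SL(3,\bR)$ and $K=\SO(3)$. The $K$-types of dimension at least $5$ have $\dim\fa_\mu=1$, so for these the condition in Theorem \ref{thm: main} is the one just stated. For the $K$-types of dimensions $1$ and $3$ we have $\fa_\mu=\fa_{\min}\cong\bR^2$, with the hexagonal norm $h(\diag(x_1,x_2,x_3))=\max_{i,j}(x_i-x_j)$.
\end{ex}

\section{Beurling algebras and their ideals}
In this section $\fa$ is fixed, $r=\dim\fa$, and we omit $\fa$ from the notation. We choose coordinates in which $\lambda(H)=\sum_j\lambda_jH_j$.

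\subsection{Laplace transforms}
Write $e_H(\lambda)=e^{\lambda(H)}$. Let $\cM_t$ be the unital Banach algebra of Laplace transforms of measures $\nu$ on $\fa$, with norm $\int e^{th}\,d|\nu|$. It contains each $e_H$. Because $\cB_t$ has an approximate identity, every closed ideal of $\cB_t$ is also an ideal of $\cM_t$.

\begin{lem}\label{lem: laplace}
Let $U\subset\fa^*$ be nonempty, open, bounded and convex. Let $u$ be holomorphic on $U+i\fa^*$, with $|u(\lambda)|\le L(1+|\lambda|)^{-r-1}$. Then $u=\widehat F$ on $U+i\fa^*$, where
\[
|F(H)|\le CL\exp\Big(-\sup_{\xi\in U}\xi(H)\Big).
\]
In particular, if $U=\{\|\xi\|<t'\}$ and $t<t'$, then $u\in\cB_t$ and $\|u\|_t\le C_{t,t'}L$.
\end{lem}
\begin{proof}
By Cauchy's theorem, $F(H)=(2\pi)^{-r}\int u(\xi+i\eta)e^{-(\xi+i\eta)(H)}d\eta$ does not depend on $\xi\in U$. The estimate follows by varying $\xi$, and $u=\widehat F$ by Fourier inversion.
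\end{proof}

Let $\PW$ be the Fr\'echet algebra of entire functions $u$ on $\fa_\bC^*$ for which all the norms $\sup_{\Omega_t}(1+|\lambda|)^N|u(\lambda)|$ are finite. By the lemma, $\PW$ embeds continuously in every $\cB_t$. The image is dense, since it contains the transforms of $C_c^\infty(\fa)$. For $\tau>0$ we put
\[
\gamma_\tau(\lambda)=\exp\big(-\tau\langle\lambda,\lambda\rangle^2\big).
\]
On each $\Omega_t$ we have $\Re\langle\lambda,\lambda\rangle^2=|\Im\lambda|^4+O(1+|\Im\lambda|^2)$. Hence $\gamma_\tau\in\PW$, and
\begin{equation}\label{eq: approx}
\lim_{\tau\to0}\gamma_\tau u=u\quad\text{in }\PW,\qquad u\in\PW .
\end{equation}

\subsection{A Euclidean Tauberian theorem}
\begin{thm}\label{thm: euclid}
Let $t,\varepsilon,C_0>0$ and $0<b<\pi/(2t)$, and let $I\subset\cB_t$ be a closed ideal. Suppose that for each $\lambda\in\Omega_t$ there is $\widehat F\in I$ with
\[
\int_\fa|F|\,e^{th}(1+h)^\varepsilon\,dH\le1,\qquad |\widehat F(\lambda)|\ge\exp\big(-C_0e^{b\|\Im\lambda\|}\big).
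\]
Then $I=\cB_t$.
\end{thm}

The case $r=0$ is trivial, so we assume $r\ge1$. The proof follows the method of Waelbroeck's holomorphic functional calculus \cite{waelbroeck}. Call a function of $\zeta\in\fa^*_\bC$ \emph{moderate} if it is bounded by $\exp(Ce^{b\|\Im\zeta\|})$ for some $C$. Moderateness is preserved by sums, products and positive powers, and by taking the supremum over a ball of fixed radius about $\zeta$.

\begin{lem}\label{lem: bezout}
Under the hypotheses of Theorem \ref{thm: euclid}, let $t'>t$. There are smooth maps $\beta_1,\dots,\beta_r:\fa_\bC^*\to\cM_t$ and $\theta:\fa_\bC^*\to I$ such that
\begin{equation}\label{eq: bezout}
\sum_j(\zeta_j-\lambda_j)\,\beta_j(\zeta)(\lambda)=1-\theta(\zeta)(\lambda),\qquad \zeta\in\fa_\bC^*,\ \lambda\in\Omega_t .
\end{equation}
Moreover, $\theta(\zeta)=0$ for $\|\Re\zeta\|\ge t'$, and the norms of these maps and of their first $\overline\zeta$-derivatives are moderate.
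\end{lem}
\begin{proof}
We first solve \eqref{eq: bezout} near a given point $\zeta_0$. Put
\[
\epsilon_0=\exp\big(-C_0e^{b\|\Im\zeta_0\|}\big),\qquad R=(8/\epsilon_0)^{1/\varepsilon},\qquad \varrho=\epsilon_0/(100R).
\]
The functions $1/\epsilon_0$, $R$ and $1/\varrho$ of $\zeta_0$ are moderate. After increasing $C_0$, we may assume that $3\varrho<t'-t$. Let $\zeta$ range over the ball $\|\zeta-\zeta_0\|<\varrho$.

Suppose that $\|\Re\zeta_0\|>t+2\varrho$. Choose $H$ with $h(H)=1$ and $\Re\zeta_0(H)=\|\Re\zeta_0\|$. Then
\[
\beta_j(\zeta)=H_j\int_0^\infty e^{-x\zeta(H)}e_{xH}\,dx,\qquad\theta(\zeta)=0
\]
solve \eqref{eq: bezout}, and $\|\beta_j(\zeta)\|_t\le C/\varrho$. (Here and below, such an integral denotes the Laplace transform of the evident measure.)

Otherwise there is $\lambda_0\in\Omega_t$ with $\Im\lambda_0=\Im\zeta_0$ and $\|\lambda_0-\zeta_0\|\le2\varrho$. Take $F$ as in the hypothesis for the point $\lambda_0$, and write $F=F_1+F_2$, where $F_1$ is the restriction of $F$ to $\{h\le R\}$. Then
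\[
\|\widehat F_2\|_t\le\epsilon_0/8,\qquad |\widehat F_1(\zeta)-\widehat F_1(\lambda_0)|\le e^{3\varrho R}-1\le\epsilon_0/8 .
\]
So $|\widehat F_1(\zeta)|\ge3\epsilon_0/4$, and $u(\zeta)=\widehat F_1(\zeta)\cdot1+\widehat F_2$ has an inverse in $\cM_t$ of norm at most $2/\epsilon_0$. The elements
\[
q_j(\zeta)=\int_\fa F_1(H)H_j\int_0^1e^{(1-x)\zeta(H)}e_{xH}\,dx\,dH
\]
of $\cM_t$ have norm at most $CR$, and $\sum_j(\zeta_j-\lambda_j)q_j(\zeta)(\lambda)=\widehat F_1(\zeta)-\widehat F_1(\lambda)$. Therefore $\beta_j=q_ju^{-1}$ and $\theta=\widehat Fu^{-1}\in I$ solve \eqref{eq: bezout}.

In both cases the solution is holomorphic in $\zeta$, with moderate bounds. We glue these solutions by a partition of unity. Start with a partition consisting of the lattice translates of one bump function. Multiply each of its members by a rescaled copy of the same partition, whose supports have diameter half the infimum of $\varrho$ on the support of that member. The resulting partition is subordinate to our balls, has bounded overlap, and has moderate first derivatives.
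\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: euclid}]
Choose $b'>b$ and $t''>t'>t$ with $b't''<\pi/2$, and apply the lemma. Put $J(\zeta)=\det(\partial\beta_j/\partial\overline\zeta_k)\in\cM_t$. We claim that $J(\zeta)\in I$. Differentiating \eqref{eq: bezout} and using Cramer's rule gives $(\zeta_j-\lambda_j)J=J_j$, where $J_j$ is obtained from $J$ by replacing $\beta_j$ with $-\theta$. Thus $J_j\in I$, and $J=\theta J+\sum_j\beta_jJ_j\in I$.

Fix $u\in\PW$ and $x>0$, and set
\[
u_x(\zeta)=u(\zeta)\exp\Big(-x\sum_H\cos\big(b'\zeta(H)\big)\Big),
\]
where $H$ runs over the vertices of the unit ball of $h$ in $\fa$. Since $\Re\cos(y+iy')=\cos y\cosh y'$, there is $c>0$ such that
\[
|u_x(\zeta)|\le|u(\zeta)|\exp\big(-cxe^{b'\|\Im\zeta\|}\big),\qquad\zeta\in\Omega_{t''}.
\]
So the product of $u_x$ with any moderate function is rapidly decreasing on $\Omega_{t''}$.

Fix $\lambda\in\Omega_t$, and regard $\beta_j$ and $\theta$ as scalar functions of $\zeta$ by evaluating at $\lambda$. Write
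\[
\omega(\beta)=\sum_j(-1)^{j-1}\beta_j\bigwedge_{k\ne j}\overline\partial\beta_k\wedge d\zeta_1\wedge\dots\wedge d\zeta_r,\qquad
\beta'_j=\beta_j+\theta\,\frac{\overline\zeta_j-\overline\lambda_j}{\sum_k|\zeta_k-\lambda_k|^2}.
\]
We have $\sum_j(\zeta_j-\lambda_j)\beta_j'=1$ for $\zeta\ne\lambda$. Let $D_T=\{\zeta\in\Omega_{t''}:\|\Im\zeta\|\le T\}$, with $T$ large. The Cauchy--Fantappi\`e formula \cite[Chapter IV]{range} says that $u_x(\lambda)$ is a fixed multiple of $\int_{\partial D_T}u_x\,\omega(\beta')$. The forms $\omega(\beta')$ and $\omega(\beta)$ agree where $\|\Re\zeta\|=t''$. For either form, the integral over the rest of $\partial D_T$ tends to zero as $T\to\infty$. Stokes' theorem, applied to $u_x\,\omega(\beta)$, now gives
\[
u_x(\lambda)=c_r\int_{\Omega_{t''}}u_x(\zeta)\,J(\zeta)(\lambda)\,d\mathrm{vol}(\zeta)
\]
for a constant $c_r$. The right side converges as an integral with values in $I$, so $u_x\in I$. By Lemma \ref{lem: laplace}, $u_x\to u$ in $\cB_t$ as $x\to0$. Hence $I$ contains the dense subspace $\PW$.
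\end{proof}

\section{Representation theory background}
In this section we fix $\mu\in\Khat$, with its data $P=MAN$ and $\sigma$, and we write $\varphi_\lambda=\varphi_\lambda^\mu$. Let $W$ be the stabilizer of $\sigma$ in $N_K(\fa)/Z_K(\fa)$. Elements of $\fa_{\min}$ that are conjugate under $K$ are conjugate under $W_{\min}$. Hence $WX\subset W_{\min}X$ for $X\in\fa$, and $W$ preserves $h$.

\subsection{The norm $h$}
Let $\pr:\fa_{\min}\to\fa$ be the orthogonal projection. It is the average over the subgroup of $W_{\min}$ that fixes $\fa$ pointwise. We extend each $\xi\in\fa^*$ to $\fa_{\min}$ by composing with $\pr$. Then $\xi(Y)\le\|\xi\|h(\pr Y)\le\|\xi\|h(Y)$ for $Y\in\fa_{\min}$. It is immediate from \eqref{eq: h} that, for any root $\alpha$,
\begin{equation}\label{eq: loss}
h(Y+Y')\le h(Y)+h(Y')-\min\{|\alpha(Y)|,|\alpha(Y')|\}\quad\text{if }\alpha(Y)\alpha(Y')<0 .
\end{equation}
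For $X\in\fa$ with $h(X)=1$, we define the open convex cone
\[
\Gamma_X=\{\xi\in\fa^*:\xi(X)>\xi(X')\text{ for all }X'\in W_{\min}X,\ X'\ne X\}.
\]

\begin{lem}\label{lem: geometry}
Let $X\in\fa$ satisfy $h(X)=1$.
\begin{enumerate}[label=\upshape(\alph*)]
\item If $X',X''\in W_{\min}X$ are distinct, then $\alpha(X')>0>\alpha(X'')$ for some $\alpha\in\Sigma$.
\item If $X'\in W_{\min}X$ does not lie in $\fa$, then $h(\pr X')<1$.
\item If $\xi\in\fa^*$ and $\xi(X)=\|\xi\|>0$, then $\xi\in\Gamma_X$.
\item If $\xi\in\Gamma_X$, $\alpha\in\Sigma$ and $\alpha(X)>0$, then $\langle\xi,\alpha\rangle>0$.
\end{enumerate}
\end{lem}
\begin{proof}
If (a) fails, a closed Weyl chamber containing $X'+X''$ contains both $X'$ and $X''$, which forces $X'=X''$. By (a) and \eqref{eq: loss}, the average of two or more distinct points of $W_{\min}X$ has norm less than $1$. This proves (b). It also proves (c), since $\xi(X)+\xi(X')\le\|\xi\|h(X+X')<2\|\xi\|$ for $X'\ne X$. For (d), take $X'$ to be the reflection of $X$ in $\ker\alpha$.
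\end{proof}

\subsection{Estimates for spherical functions}
Write $g\in\kappa(g)m(g)e^{H_P(g)}N$ for a decomposition of $g$ in $KMAN$, and write $H(g)$ for the Iwasawa projection to $\fa_{\min}$. For $\xi\in\fa_{\min}^*$ let
\[
\Xi_\xi(g)=\int_Ke^{-(\xi+\rho)H(g^{-1}k)}\,dk .
\]
We use two standard estimates (see \cite[Chapter IV]{helgason} and \cite[Chapter VII]{knapp}). Kostant's convexity theorem and Harish-Chandra's bound for $\Xi_0$ give, for some $d$,
\begin{equation}\label{eq: xi1}
\Xi_\xi(e^H)\le C(1+h(H))^d\exp\Big(\max_{w\in W_{\min}}\xi(wH)-h(H)\Big).
\end{equation}
If $0<s\le1$ and $\xi$ lies in the convex hull of $W_{\min}(s\rho)$, then
\begin{equation}\label{eq: xi2}
\Xi_\xi(g)\le\Xi_{s\rho}(g)\le C_se^{(s-1)|g|}.
\end{equation}
The first inequality holds because $\Xi_\xi(g)$ is convex and $W_{\min}$-invariant in $\xi$. The second follows from $\rho H(\nbar)\ge0$ and the formula
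\[
\Xi_{s\rho}(a)=a^{(s-1)\rho}\int_{\overline N_{\min}}e^{(s-1)\rho H(a\nbar a^{-1})}\,e^{-(s+1)\rho H(\nbar)}\,d\nbar ,
\]
in which the second factor of the integrand is integrable.

\begin{prop}\label{prop: abel}
We have $|\varphi_\lambda(g)|\le C\,\Xi_{\Re\lambda}(g)$ for all $\lambda$ and $g$. If $0<s\le1$ and $f\in L^1_s(G)$, then $\widehat f_\mu=\widehat F\in\cB_s(\fa)$, where for every $\varepsilon\ge0$
\begin{equation}\label{eq: abel}
\int_\fa|F|\,e^{sh}(1+h)^\varepsilon\,dH\le C\int_G|f(g)|\,e^{(s-1)|g|}(1+|g|)^\varepsilon\,dg .
\end{equation}
\end{prop}
\begin{proof}
We may choose $\Sigma^+$ so that $P$ is standard. Let $\{v_j\}$ be an orthonormal basis of $p_\mu I_\sigma$. Then $\varphi_\lambda(g)=\int_Ke^{-(\lambda+\rho_P)H_P(g^{-1}k)}\psi(g,k)\,dk$, where
\[
\psi(g,k)=\frac1{d_\mu}\sum_j\big\langle\sigma(m(g^{-1}k))^{-1}v_j(\kappa(g^{-1}k)),\,v_j(k)\big\rangle .
\]
Pushing forward by $k\mapsto-H_P(g^{-1}k)$ exhibits $\varphi_\lambda(g)$ as the Laplace transform of a measure $\nu_g$ on $\fa$. By Kostant's theorem, $\nu_g$ is supported in $\{h\le|g|\}$.

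The values of the $v_j$ lie in a finite-dimensional space of $K\cap M$-finite vectors, and $\sigma$ is tempered. So $|\psi(g,k)|\le C\,\Xi^M_0(m(g^{-1}k))$, where $\Xi_0^M$ is Harish-Chandra's function for $M$. Induction in stages gives, for $\xi\in\fa^*$,
\[
\int_\fa e^{\xi}\,d|\nu_g|\le C\int_Ke^{-(\xi+\rho_P)H_P(g^{-1}k)}\,\Xi_0^M(m(g^{-1}k))\,dk=C\,\Xi_\xi(g).
\]
This proves the first assertion. On $\fa$, the function $sh$ is the maximum of the functionals $sw\rho\circ\pr$, $w\in W_{\min}$, and \eqref{eq: xi2} applies to each of them. Thus $\int e^{sh}d|\nu_g|\le Ce^{(s-1)|g|}$. The measure $F=\int_Gf(g)\nu_g\,dg$ therefore satisfies \eqref{eq: abel}, and $f\mapsto\widehat f_\mu$ is bounded from $L^1_s(G)$ to $\cM_s$. It maps $C_c^\infty(G)$ into $\PW$ (see Theorem \ref{thm: PW}(a) below), so its range lies in the closed subspace $\cB_s$.
\end{proof}

\subsection{The Casselman algebra and intertwining operators}
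The \emph{Casselman algebra} $\cS(G)$ is the Fr\'echet convolution algebra of smooth functions whose two-sided derivatives of all orders are integrable against every weight $e^{t|g|}$. For a function $f$ on $G$ we put
\[
f^\mu=\int_K\delta_k*p_\mu*f*p_\mu*\delta_{k^{-1}}\,dk,
\]
and we let $\cS_\mu$ be the closed subalgebra $\{f\in\cS(G):f=f^\mu\}$. The functions $f$ and $f^\mu$ have the same transform $\widehat f_\mu$. Since $\mu$ has multiplicity one, $\pi^P_{\sigma,\lambda}(f^\mu)=\widehat f_\mu(\lambda)p_\mu$ for $f\in\cS(G)$.

The next theorem is due to Delorme \cite[(1.38), Propositions 1 and 2]{delorme} for compactly supported functions. For $\cS(G)$, see Bradd \cite[Lemma 4.7, Theorems 5.4 and 5.6]{bradd}. The surjectivity in (a) rests on \cite[Theorem 3]{DFJ}.

\begin{thm}\label{thm: PW}
\begin{enumerate}[label=\upshape(\alph*)]
\item The map $f\mapsto\widehat f_\mu$ is a continuous homomorphism of $\cS_\mu$ onto the algebra $\PW^W$ of $W$-invariant elements of $\PW$.
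\item Its kernel is contained in $\sum_\nu\cS(G)*p_\nu*\cS(G)$, where $\nu$ runs over the $K$-types shorter than $\mu$.
\end{enumerate}
\end{thm}

To match this with the statements in \cite{bradd}, list the classes $\sigma_1,\sigma_2,\dots$ by increasing length of their minimal $K$-types, with $\sigma=\sigma_n$ first among those of its length. Let $p_m$ be the sum of the $p_\nu$ over the minimal $K$-types of $I_{\sigma_m}$. Among the functions in $\cS(G)$ whose left and right $K$-types are no longer than $\mu$, let $\cJ_m$ be the ideal of those that act by zero in the series $\sigma_{m+1},\sigma_{m+2},\dots$; in particular $\cJ_0=0$. The cited theorems say that the Fourier transform maps $p_\mu\cJ_np_\mu$ onto $\PW^W\otimes\End(V_\mu)$, and that $\cJ_m=\cJ_mp_m\cJ_m+\cJ_{m-1}$ for $m\le n$. The first fact gives the surjectivity in (a). By Theorem \ref{thm: vogan}, $\mu$ does not occur in $I_{\sigma_m}$ for $m>n$. So the kernel in (b) lies in $\cJ_{n-1}$, and the second fact gives (b).

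Now let $P=MAN$ and $P'=MAN'$ be any two parabolic subgroups with Levi factor $MA$. We say that $\xi\in\fa^*$ is \emph{positive for $(P',P)$} if $\langle\xi,\beta\rangle>0$ for all roots $\beta$ of $(\fg,\fa)$ that are positive for $P$ and negative for $P'$. The Knapp--Stein operator is
\[
\big(A(P',P,\lambda)v\big)(k)=\int_{N'\cap\overline N}v_\lambda(k\nbar)\,d\nbar,\qquad v\in I_\sigma .
\]

\begin{thm}[{See \cite{knappstein}, \cite[Chapter VII]{knapp} and \cite[Chapter 6]{voganbook}}]\label{thm: KS}\leavevmode
\begin{enumerate}[label=\upshape(\alph*)]
\item If $\Re\lambda$ is positive for $(P',P)$, the integral converges absolutely against $K\cap M$-finite vectors. It defines a $K$-equivariant operator on $I_\sigma$ that is holomorphic in $\lambda$.
\item Up to a positive constant, $A(P',P,\lambda)$ is the product of the operators for the successive pairs in any minimal chain of adjacent parabolic subgroups from $P$ to $P'$. For an adjacent pair separated by the root $\beta$, the operator depends only on $z=\langle\lambda,\beta\rangle$, and on each $K$-type it is bounded in every half-plane $\Re z\ge x>0$.
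\item If $\Re\lambda$ lies in the open chamber of $P$, then the image of $A(\overline P,P,\lambda)$, which is the Langlands quotient, contains every minimal $K$-type of $I_\sigma$.
\end{enumerate}
\end{thm}

Let $c(P',P,\lambda)$ be the scalar by which $A(P',P,\lambda)$ acts on $p_\mu I_\sigma$.

\begin{lem}\label{lem: cfunction}
If $\Re\lambda$ stays in a compact set of elements positive for $(P',P)$, then
\[
\exp\big(-C(1+|\lambda|^2)\big)\le|c(P',P,\lambda)|\le C .
\]
\end{lem}
\begin{proof}
By Theorem \ref{thm: KS}(b) we may assume that $P$ and $P'$ are adjacent, so that $c$ is a holomorphic function of $z$ in $\Re z>0$. Each such $z$ equals $\langle\lambda,\beta\rangle$ for some $\lambda$ with real part in the open chamber of $P$. Since $A(P',P,\lambda)$ is a factor of $A(\overline P,P,\lambda)$, Theorem \ref{thm: KS}(c) shows that $c(z)\ne0$. Thus, for each $x>0$ and a suitable $C$, the function $\log(C/|c(z)|)$ is positive and harmonic in $\Re z>x$. By Harnack's inequality it is $O(1+|z|^2)$ in $\Re z\ge2x$.
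\end{proof}

\section{Minimal $K$-types of Banach representations}\label{sec: banach}
\begin{defn}
Let $0<s\le1$. A strongly continuous representation $\pi$ of $G$ on a Banach space $E$ has \emph{type $s$} if for every $\mu\in\Khat$
\[
\|p_\mu\pi(g)p_\mu\|\le C_\mu e^{(s-1)|g|},\qquad g\in G .
\]
For such a representation and $f\in L^1_s(G)$, we define the strong integrals
\[
\Phi_\mu(g)=\int_Kp_\mu\pi(kgk^{-1})p_\mu\,dk,\qquad\pi_\mu(f)=\int_Gf(g)\Phi_\mu(g)\,dg .
\]
\end{defn}
The map $\pi_\mu$ is bounded from $L^1_s(G)$ to the algebra $\cL(E)$ of bounded operators. Since $\|\pi(g)\|$ grows at most exponentially, $\pi$ also defines a continuous homomorphism $\cS(G)\to\cL(E)$, and $\pi_\mu(f)=\pi(f^\mu)$ for $f\in\cS(G)$.

In this section and in Sections \ref{sec: growth} and \ref{sec: ray}, we fix a nonzero representation $(\pi,E)$ of type $s$, and a $K$-type $\mu$ of least length among those with $p_\mu E\ne0$. We use the notation of Section 4 for this $\mu$. We write $\varphi(g)$ for the function $\lambda\mapsto\varphi_\lambda(g)$, and $u^\natural$ for the average of a function $u$ over $W$.

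\begin{prop}\label{prop: theta}
There is a nonzero continuous homomorphism $\Theta:\PW^W\to\cL(E)$ such that $\Theta(\widehat f_\mu)=\pi_\mu(f)$ for $f\in\cS(G)$. For $\tau>0$ and $g\in G$ we have $\gamma_\tau\varphi(g)\in\PW^W$ and
\begin{equation}\label{eq: known}
\|\Theta(\gamma_\tau\varphi(g))\|\le C_\tau e^{(s-1)|g|}.
\end{equation}
\end{prop}
\begin{proof}
The $K$-types shorter than $\mu$ do not occur in $E$, so the kernel in Theorem \ref{thm: PW}(b) acts by zero. Hence $\pi$ descends from $\cS_\mu$ to a homomorphism $\Theta$ on $\PW^W$, which is continuous by the open mapping theorem. If $f_j\in C_c^\infty(G)$ is an approximate identity, then $\pi_\mu(f_j)\to p_\mu$ strongly, so $\Theta\ne0$.

Choose $f\in\cS_\mu$ with $\widehat f_\mu=\gamma_\tau$. Then $(f*\delta_g)^\mu$ has transform $\gamma_\tau\varphi(g)$, and it acts on $E$ by $\pi(f)\Phi_\mu(g)$. This proves \eqref{eq: known}.
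\end{proof}

For $t>0$, consider the following statement:
\begin{equation}\tag{$\mathrm P_t$}
\sup_{H\in\fa}\ e^{-th(H)}\big\|\Theta(\gamma_\tau e_H^\natural)\big\|<\infty\quad\text{for every }\tau>0 .
\end{equation}

\begin{thm}[Growth Theorem]\label{thm: growth}
The statement $(\mathrm P_s)$ holds.
\end{thm}

The proof occupies Sections \ref{sec: growth} and \ref{sec: ray}. The following lemma, which does not depend on it, connects $(\mathrm P_t)$ with the Beurling algebra.

\begin{lem}\label{lem: extension}
Suppose that $(\mathrm P_t)$ holds. For each $\tau>0$ there is a bounded linear map $\Theta_\tau:\cB_t\to\cL(E)$ such that $\Theta_\tau(u)=\Theta(\gamma_\tau u^\natural)$ for $u\in\PW$. It satisfies
\begin{equation}\label{eq: module}
\Theta_\tau(uv)=\Theta_\tau(u)\Theta(v),\qquad u\in\cB_t,\ v\in\PW^W.
\end{equation}
\end{lem}
\begin{proof}
Set $\Theta_\tau(\widehat F)=\int_\fa F(H)\Theta(\gamma_\tau e_H^\natural)\,dH$. This map is bounded by $(\mathrm P_t)$. If $\widehat F\in\PW$, then $F$ decays faster than any exponential, and $\int F(H)\gamma_\tau e_H^\natural\,dH$ converges in $\PW$ to $\gamma_\tau\widehat F^\natural$. This proves the first formula. Equation \eqref{eq: module} follows for $u\in\PW$, and then for all $u$ by density.
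\end{proof}

\begin{thm}\label{thm: proper}
There is a proper closed ideal of $\cB_s(\fa_\mu)$ that contains $\widehat f_\mu$ for every $f\in L^1_s(G)$ with $\pi_\mu(f)=0$.
\end{thm}
\begin{proof}
By the Growth Theorem, Lemma \ref{lem: extension} applies with $t=s$. Consider the closed ideal
\[
I=\{v\in\cB_s:\Theta_\tau(uv)=0\text{ for all }u\in\cB_s\text{ and }\tau>0\}.
\]
For $f\in C_c^\infty(G)$, equation \eqref{eq: module} gives $\Theta_\tau(u\widehat f_\mu)=\Theta_\tau(u)\pi_\mu(f)$. By Proposition \ref{prop: abel}, this identity extends by continuity to all $f\in L^1_s(G)$. So $\widehat f_\mu\in I$ whenever $\pi_\mu(f)=0$.

If $I=\cB_s$, then $\Theta(\gamma_{2\tau}v)=\Theta_\tau(\gamma_\tau v)=0$ for all $v\in\PW^W$ and $\tau>0$. By \eqref{eq: approx}, this contradicts $\Theta\ne0$.
\end{proof}

\section{Proofs of Theorems \ref{thm: main} and \ref{thm: explicit}}
\begin{prop}\label{prop: reduction}
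Let $1\le p<2$ and $s=2/p-1$. If a translation invariant subspace $\cV\subset L^p(G)$ is not dense, then for some $\mu\in\Khat$ the set $\{\widehat f_\mu:f\in\cV\cap L^1_s(G)\}$ lies in a proper closed ideal of $\cB_s(\fa_\mu)$.
\end{prop}
\begin{proof}
By Herz's majorization principle \cite{herz}, left convolution by the $K$-biinvariant probability measure on $KgK$ has norm at most $\Xi_{s\rho}(g)$ on $L^p(G)$. (For $p=1$ this says only that the norm is at most $1$.) Since $|p_\mu|\le d_\mu^2\,dk$, it follows from \eqref{eq: xi2} that the left regular representation on $L^p(G)$ has type $s$. The same is then true of the nonzero quotient $E=L^p(G)/\overline\cV$.

Let $f\in\cV\cap L^1_s(G)$, $\mu\in\Khat$ and $\psi\in C_c(G)$. The operator $\pi_\mu(f)$ on $E$ sends the class of $\psi$ to the class of $f^\mu*\psi$. Indeed, this formula holds for compactly supported truncations of $f$, and these converge to $f$ in both $L^p(G)$ and $L^1_s(G)$. But $f^\mu*\psi$ is an integral of two-sided translates of $f$, so it lies in $\overline\cV$. Hence $\pi_\mu(f)=0$, and Theorem \ref{thm: proper} applies.
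\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The condition is sufficient by Proposition \ref{prop: reduction} with $p=1$. Conversely, suppose that $\cV$ is dense, and let $I$ be the closed ideal generated by $\{\widehat f_\mu:f\in\cV\}$. By Proposition \ref{prop: abel}, $I$ contains $\widehat f_\mu$ for every $f\in L^1(G)$. By Theorem \ref{thm: PW}(a), it therefore contains every $\gamma_\tau$. By \eqref{eq: approx} it contains $\PW$, so $I=\cB_1(\fa_\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: explicit}]
For each $\mu$, let $I$ be the closed ideal of $\cB_s(\fa_\mu)$ generated by $\{\widehat f_\mu:f\in\cV\cap L^1_s(G)\}$. By \eqref{eq: hypothesis} and \eqref{eq: abel}, it satisfies the hypothesis of Theorem \ref{thm: euclid} with $t=s$ and a suitable $C_0$. So $I=\cB_s(\fa_\mu)$ for every $\mu$, and $\cV$ is dense by Proposition \ref{prop: reduction}.
\end{proof}

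\section{Proof of the Growth Theorem}\label{sec: growth}
There is nothing to prove if $\fa=0$, so we assume $\fa\ne0$. The plan is to lower the exponent in $(\mathrm P_t)$ until it reaches $s$. The following theorem, proved in the next section, lowers it along a single ray.

\begin{thm}[Ray Theorem]\label{thm: ray}
Let $t>0$, and let $X\in\fa$ satisfy $h(X)=1$. The following holds for all sufficiently small $\delta>0$. If $(\mathrm P_{t+2\delta})$ is true, then for every $\tau>0$
\[
\big\|\Theta(\gamma_\tau e_{nX}^\natural)\big\|\le C_\tau\,e^{n\max\{s,\,t-3\delta\}},\qquad n=0,1,2,\dots.
\]
\end{thm}

The root hyperplanes cut $\fa$ into finitely many closed chambers. Each is a polyhedral cone on which no root changes sign, and so $h$ is linear on it. Let $\cR$ be the finite set of generators $X$ of their extreme rays, normalized by $h(X)=1$.

\begin{lem}\label{lem: product}
Let $t>0$. Suppose that $\|\Theta(\gamma_\tau e^\natural_{nX})\|\le C_\tau e^{nt}$ for all $X\in\cR$, all $\tau>0$ and all integers $n\ge0$. Then $(\mathrm P_t)$ holds.
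\end{lem}
\begin{proof}
Fix $\tau$, and put $B(H)=e^{-th(H)}\|\Theta(\gamma_\tau e_H^\natural)\|$. This function is continuous. Let $T\ge1$ be an integer, to be chosen below.

Given $H\in\fa$, write $H=\sum_ix_iX_i$, where $x_i\ge0$ and the $X_i\in\cR$ lie in one closed chamber. Let $L=\{i:x_i\ge2T\}$, and set
\[
n_i=\lfloor x_i\rfloor-T\ge T\quad(i\in L),\qquad H_0=H-\sum_{i\in L}n_iX_i .
\]
Then $H_0$ is a combination of the $X_i$ with coefficients in $[0,2T]$, and the coefficient is at least $T$ for $i\in L$. Also $h(H)=h(H_0)+\sum_{i\in L}n_i$. Multiplying orbit sums gives
\begin{equation}\label{eq: orbit}
e_{H_0}^\natural\prod_{i\in L}\big(|WX_i|\,e^\natural_{n_iX_i}\big)=\sum_{(X_i')}e^\natural_{H'},\qquad H'=H_0+\sum_{i\in L}n_iX_i',
\end{equation}
where each $X_i'$ runs over the orbit $WX_i$. Multiply \eqref{eq: orbit} by $\gamma_\tau$ and apply $\Theta$. On the left we may attach $\gamma_{\tau/(|L|+1)}$ to each factor. Since $H_0$ lies in a bounded set, the hypothesis then bounds the left side by $C_{\tau,T}\,e^{th(H)}$.

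On the right, the term with $X_i'=X_i$ for all $i$ has $H'=H$. In any other term, $X_j'\ne X_j$ for some $j\in L$. Lemma \ref{lem: geometry}(a) provides a root with $\alpha(X_j)>0>\alpha(X_j')$. This root is nonnegative on the chamber, so $\alpha(H_0)\ge T\alpha(X_j)$. Applying \eqref{eq: loss} to $H_0$ and $n_jX_j'$, we obtain
\[
h(H')\le h(H)-cT,
\]
where $c>0$ is the least nonzero value of $|\alpha(X)|$ for $\alpha\in\Sigma$ and $X\in W\cR$. Consequently
\[
B(H)\le C_{\tau,T}+|W|^{|\cR|}e^{-tcT}\sup_{h(H')\le h(H)}B(H').
\]
Choose $T$ so that $|W|^{|\cR|}e^{-tcT}\le\frac12$. Taking the supremum over any ball $\{h\le R\}$ shows that $B\le2C_{\tau,T}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: growth}]
By continuity, $\|\Theta(u)\|\le C\sup_{\Omega_t}(1+|\lambda|)^N|u(\lambda)|$ for some $t$ and $N$. So $(\mathrm P_t)$ holds for large $t$. Let $t_0$ be the infimum of the $t\ge s$ for which it holds. Choose $\delta>0$ so small that the Ray Theorem applies to $t_0$ and to every $X\in\cR$. Since $(\mathrm P_{t_0+2\delta})$ is true, the Ray Theorem and Lemma \ref{lem: product} give $(\mathrm P_t)$ for $t=\max\{s,t_0-3\delta\}$. By the definition of $t_0$, this maximum must be $s$.
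\end{proof}

\section{Proof of the Ray Theorem}\label{sec: ray}
Fix $X\in\fa$ with $h(X)=1$, and put
\[
a_n(\lambda)=e^{n}\varphi_\lambda(e^{nX}),\qquad n=0,1,2,\dots.
\]
From \eqref{eq: known}, Proposition \ref{prop: abel} and \eqref{eq: xi1} we have
\begin{align}
\|\Theta(\gamma_\tau a_n)\|&\le C_\tau e^{ns},\label{eq: an1}\\
|a_n(\lambda)|&\le C(1+n)^d\exp\Big(n\max_{X'\in W_{\min}X}\Re\lambda(X')\Big).\label{eq: an2}
\end{align}
We want to transfer the bound \eqref{eq: an1} from $a_n$ to $e_{nX}$. To do so, we will express $e_{nX}$ in terms of the $a_m$, up to an error that is controlled by $(\mathrm P_{t+2\delta})$.

\subsection{Asymptotics along a ray}
The next lemma is a version, with a rate of convergence, of Langlands' formula for the limit of a matrix coefficient (cf.\ \cite[Chapter VII]{knapp}).

\begin{lem}\label{lem: asymptotics}
There is a holomorphic function $c_X$ on $\Gamma_X+i\fa^*$ with the following property. For each compact $S\subset\Gamma_X$ there are $C,\varkappa>0$ such that, when $\Re\lambda\in S$,
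\begin{gather}
\exp\big(-C(1+|\lambda|^2)\big)\le|c_X(\lambda)|\le C,\label{eq: cX}\\
|e^{-n\lambda(X)}a_n(\lambda)-c_X(\lambda)|\le C(1+|\lambda|)e^{-\varkappa n}.\label{eq: rate}
\end{gather}
\end{lem}
\begin{proof}
Let $Q=L_QN_Q$ be the parabolic subgroup defined by the roots that are nonnegative on $X$, so that $L_Q$ centralizes $X$. Put $K_Q=K\cap L_Q$. Since $\varphi_\lambda$ does not depend on $N$, we may assume that $P\subset Q$. Let $P'=(P\cap L_Q)\overline N_Q$, so that $N'\cap\overline N=\overline N_Q$. We normalize Haar measure on $\overline N_Q$ so that
\[
\int_K\Psi(k)\,dk=\int_{\overline N_Q}\int_{K_Q}\Psi(\nbar k)\,dk\,d\nbar\qquad\text{whenever }\Psi(gman)=a^{-2\rho_P}\Psi(g),
\]
and we set $c_X(\lambda)=c(P',P,\lambda)$. By Lemma \ref{lem: geometry}(d), every element of $\Gamma_X$ is positive for $(P',P)$. So \eqref{eq: cX} follows from Lemma \ref{lem: cfunction}.

We have $\rho_P(X)=\|\rho_P\|=1$, so $\rho_P\in\Gamma_X$ by Lemma \ref{lem: geometry}(c). We first prove \eqref{eq: rate} for $\lambda=\rho_P+i\eta$. Let $\{v_j\}$ be an orthonormal basis of $p_\mu I_\sigma$, and let $y=e^{nX}$. The pairing between $\pi^P_{\sigma,\lambda}$ and $\pi^P_{\sigma,-\overline\lambda}$ is invariant, and $y\nbar k=(y\nbar y^{-1})ky$ for $k\in K_Q$. Therefore
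\begin{equation}\label{eq: nbar}
e^{-n\lambda(X)}a_n(\lambda)=\frac1{d_\mu}\sum_j\int_{\overline N_Q}\int_{K_Q}\big\langle v_{j,\lambda}(\nbar k),\,v_{j,-\overline\lambda}(y\nbar y^{-1}k)\big\rangle\,dk\,d\nbar .
\end{equation}
If we replace $y\nbar y^{-1}$ by the identity and conjugate $\nbar$ by $k$, the right side becomes
\[
\frac1{d_\mu}\sum_j\int_{K_Q}\big\langle(A(P',P,\lambda)v_j)(k),\,v_j(k)\big\rangle\,dk=c_X(\lambda).
\]
Here we used that $\sum_j\|v_j(k)\|^2$ is constant on $K$, and hence equal to $d_\mu$.

We estimate the error in this replacement. Since $\Re(-\overline\lambda)=-\rho_P$, the function $v_{j,-\overline\lambda}$ transforms under $P$ by a unitary representation. It is thus bounded on $G$, uniformly in $\eta$, and its first derivatives are $O(1+|\eta|)$ on compact sets. Moreover $|\log(y\nbar y^{-1})|\le e^{-cn}|\log\nbar|$ for some $c>0$. So for $0<\epsilon\le1$,
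\[
\|v_{j,-\overline\lambda}(y\nbar y^{-1}k)-v_{j,-\overline\lambda}(k)\|\le C(1+|\eta|)\,e^{-\epsilon cn}|\log\nbar|^\epsilon .
\]
The other factor in \eqref{eq: nbar} has norm at most $Ce^{-2\rho_PH_P(\nbar k)}$. After integration over $K_Q$, this is a multiple of the density of the $K$-invariant probability measure on $G/Q$, in the chart $\overline N_Q$. The coordinates of $\log\nbar$ are rational functions on the compact manifold $G/Q$, so $|\log\nbar|^\epsilon$ is integrable against this measure for small $\epsilon$. This proves \eqref{eq: rate} for $\Re\lambda=\rho_P$, with some exponent $\varkappa_0>0$.

For general $\Re\lambda$ we interpolate. Let $\Delta_n(\lambda)=e^{-n\lambda(X)}a_n(\lambda)-c_X(\lambda)$. There are $\vartheta\in(0,1)$ and a compact convex set $S'\subset\Gamma_X$ containing $\rho_P$ such that each $\xi\in S$ has the form $(1-\vartheta)\xi'+\vartheta\rho_P$ with $\xi'\in S'$. By \eqref{eq: an2} and \eqref{eq: cX}, $|\Delta_n|\le C(1+n)^d$ on $S'+i\fa^*$. The three lines theorem, applied to
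\[
z\mapsto e^{z^2}\Delta_n\big(\xi'+i\eta+z(\rho_P-\xi')\big),\qquad0\le\Re z\le1,
\]
gives $|\Delta_n(\xi+i\eta)|\le C(1+n)^d(1+|\eta|)e^{-\vartheta\varkappa_0n}$. Hence \eqref{eq: rate} holds with $\varkappa=\vartheta\varkappa_0/2$.
\end{proof}

\subsection{Inverting the leading coefficient}
Fix $t>0$, and write $\xi=\Re\lambda$. Let $\cX=\fa\cap W_{\min}X$. As $\varphi_\lambda$ is invariant under conjugation by $K$, every $X'\in\cX$ defines the same sequence $a_n$. Lemma \ref{lem: asymptotics} therefore describes $a_n$ over each of the disjoint cones $\Gamma_{X'}$. For $\delta>0$ put
\[
U_{X'}=\{\xi\in\fa^*:\|\xi\|<t+4\delta,\ \xi(X')>t-4\delta\},\qquad X'\in\cX .
\]
As $\delta\to0$, the closure of $U_{X'}$ shrinks to the set $\{\|\xi\|=\xi(X')=t\}$, which lies in $\Gamma_{X'}$ by Lemma \ref{lem: geometry}(c). Using also Lemma \ref{lem: geometry}(b), we see that all sufficiently small $\delta$ have the following properties.
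\begin{enumerate}[label=\upshape(\roman*)]
\item For each $X'\in\cX$, the closure of $U_{X'}$ lies in $\Gamma_{X'}$, and \eqref{eq: rate} holds there, for $X'$, with $\varkappa\ge8\delta$.
\item If $X'\in W_{\min}X\setminus\cX$ and $\|\xi\|<t+4\delta$, then $\xi(X')\le t-4\delta$.
\end{enumerate}
We fix such a $\delta$ for the rest of the section.

The first step is to remove the contributions of the points $X'\ne X$. Define
\[
D(z,\lambda)=\prod_{X'\in\cX\setminus\{X\}}\big(z-e^{\lambda(X')}\big)=\sum_jD_j(\lambda)z^j,\qquad b_n=\sum_jD_j\,a_{n+j}.
\]
Each $D_j$ is a finite linear combination of exponentials $e_H$. Put
\[
c(\lambda)=c_X(\lambda)\,D(e^{\lambda(X)},\lambda),\qquad\xi\in U_X .
\]
On $U_X$ the differences $e^{\xi(X)}-e^{\xi(X')}$, $X'\ne X$, have a positive lower bound. So $c$ also satisfies the estimates \eqref{eq: cX} there.

\begin{lem}\label{lem: bn}
Uniformly for $\|\xi\|<t+4\delta$ and $n\ge0$,
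\[
b_n(\lambda)=\mathbf 1_{U_X}(\xi)\,c(\lambda)e^{n\lambda(X)}+O\big((1+|\lambda|)e^{n(t-3\delta)}\big).
\]
\end{lem}
\begin{proof}
If $\xi\in U_{X'}$, then (i) gives
\[
b_n(\lambda)=c_{X'}(\lambda)D(e^{\lambda(X')},\lambda)\,e^{n\lambda(X')}+O\big((1+|\lambda|)e^{n(t-4\delta)}\big),
\]
and the main term vanishes unless $X'=X$. If $\xi$ lies in none of the $U_{X'}$, then by (ii) we have $\xi(X')\le t-4\delta$ for all $X'\in W_{\min}X$. In that case the claim follows from \eqref{eq: an2}.
\end{proof}

The function $1/c$ is available only over $U_X$. The second step is to expand it in powers of $e^{-\lambda(X)}$, with coefficients that are defined on a full tube.

\begin{lem}\label{lem: expansion}
For each $\tau>0$ there are $u_0,u_1,\ldots\in\cB_{t+3\delta}$ with $\|u_k\|_{t+3\delta}\le Ce^{k(t-4\delta)}$, such that
\[
\frac{\gamma_\tau(\lambda)}{c(\lambda)}=\sum_{k\ge0}u_k(\lambda)e^{-k\lambda(X)}\qquad\text{when }\|\xi\|\le t+3\delta\text{ and }\xi(X)\ge t-3\delta .
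\]
\end{lem}
\begin{proof}
By \eqref{eq: cX}, the function $\gamma_\tau/c$ is rapidly decreasing on $U_X+i\fa^*$. By Lemma \ref{lem: laplace} it equals $\widehat F$ there, with $|F(H)|\le C\exp(-\sup_{\xi\in U_X}\xi(H))$. The minimax theorem gives
\[
\sup_{\xi\in U_X}\xi(H)=\inf_{x\ge0}\Big((t+4\delta)\,h(H+xX)-(t-4\delta)\,x\Big).
\]
The expression in parentheses is Lipschitz in $x$, uniformly in $H$, and it tends to infinity with $x$. Let $k(H)$ be the least nonnegative integer that minimizes it among the nonnegative integers. Then
\[
|F(H)|\le Ce^{k(t-4\delta)}e^{-(t+4\delta)h(H+kX)}\qquad\text{when }k(H)=k .
\]
The functions $u_k(\lambda)=\int_{\{k(H)=k\}}F(H)e^{\lambda(H+kX)}\,dH$ have the required properties.
\end{proof}

\begin{proof}[Proof of the Ray Theorem]
Fix $\tau>0$, take $u_k$ as in Lemma \ref{lem: expansion}, and set
\[
r_n=\gamma_\tau e_{nX}-\sum_{k=0}^nu_k\,b_{n-k}.
\]
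This function is holomorphic for $\|\xi\|<t+3\delta$. We claim that in this region
\begin{equation}\label{eq: rn}
|r_n(\lambda)|\le C(1+|\lambda|)e^{n(t-3\delta)}.
\end{equation}
Insert the formula of Lemma \ref{lem: bn} for $b_{n-k}$. Since
\begin{equation}\label{eq: sum}
\sum_{k=0}^ne^{k(t-4\delta)}e^{(n-k)(t-3\delta)}\le Ce^{n(t-3\delta)},
\end{equation}
the error terms contribute no more than the right side of \eqref{eq: rn}. What remains is
\[
\gamma_\tau(\lambda)e^{n\lambda(X)}-\mathbf 1_{U_X}(\xi)\,c(\lambda)\sum_{k=0}^nu_k(\lambda)e^{(n-k)\lambda(X)} .
\]
If $\xi(X)<t-3\delta$, both terms are $O(e^{n(t-3\delta)})$, again by \eqref{eq: sum}. If $\xi(X)\ge t-3\delta$, then $\xi\in U_X$. By Lemma \ref{lem: expansion}, the difference then equals $c(\lambda)\sum_{k>n}u_k(\lambda)e^{(n-k)\lambda(X)}$, which is $O(e^{n(t-4\delta)})$. This proves \eqref{eq: rn}.

By Lemma \ref{lem: laplace}, it follows that $\|\gamma_\tau r_n\|_{t+2\delta}\le Ce^{n(t-3\delta)}$. In $\cB_{t+2\delta}$ we have the identity
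\[
\gamma_{2\tau}e_{nX}=\sum_{k=0}^n\sum_j(u_kD_j)\cdot(\gamma_\tau a_{n-k+j})+\gamma_\tau r_n,
\]
in which each $\gamma_\tau a_m$ belongs to $\PW^W$. Now assume $(\mathrm P_{t+2\delta})$, and apply the map $\Theta_\tau$ of Lemma \ref{lem: extension}. By \eqref{eq: module},
\[
\Theta(\gamma_{3\tau}e_{nX}^\natural)=\sum_{k=0}^n\sum_j\Theta_\tau(u_kD_j)\,\Theta(\gamma_\tau a_{n-k+j})+\Theta_\tau(\gamma_\tau r_n).
\]
Multiplication by $D_j$ is bounded on $\cB_{t+2\delta}$. Using \eqref{eq: an1}, we conclude that
\[
\big\|\Theta(\gamma_{3\tau}e_{nX}^\natural)\big\|\le C\sum_{k=0}^ne^{k(t-4\delta)}e^{(n-k)s}+Ce^{n(t-3\delta)}\le Ce^{n\max\{s,\,t-3\delta\}}.
\]
As $\tau>0$ was arbitrary and $\delta$ does not depend on it, the theorem follows.
\end{proof}

\end{document}
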